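\documentclass[12pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsfonts,amssymb,amsmath,amsthm,hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\OC}{\mathcal{O}'_C}
\newcommand{\kk}{\langle k\rangle}
\newcommand{\Od}{(\Omega_\partial)}
\newcommand{\Find}{F'_{\operatorname{ind}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Convolutor spaces of Fr\'echet spaces of distributions]{Topological properties of convolutor spaces of arbitrary Fr\'echet spaces of distributions}
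\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every Fr\'echet space $E$ continuously included in $\D'(\R^d)$, we determine when the convolutor space $\OC(\D,E)$ is ultrabornological and when its strong dual carries its natural $(LF)$-topology. No invariance, density or lattice property of $E$ is assumed. Debrouwere and Vindas solved the first problem for weighted $L^1$ spaces under a translation condition on the weights, and suggested that for these spaces the second property might always hold. We disprove this and show that it holds exactly when the weights satisfy condition $(D)$ of Bierstedt and Meise. We obtain explicit criteria for weighted $L^p$ spaces for all $1\le p\le\infty$ and all increasing sequences of positive continuous weights.
\end{abstract}

\maketitle

\section{Introduction}
Many of the spaces in Schwartz' theory of distributions \cite{Schwartz} can be described by regularization. A distribution $f$ belongs to $\OC$ if all the convolutions $f*\varphi$, $\varphi\in\D=\D(\R^d)$, lie in $\mathcal{S}$, and it belongs to $\D'_{L^1}$ if they all lie in $L^1$. More generally, let $E$ be a \emph{Fr\'echet space of distributions}, by which we mean any Fr\'echet space that is continuously included in $\D'$. Its convolutor space is
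$$
\OC(\D,E):=\{f\in\D' : f*\varphi\in E \mbox{ for all }\varphi\in\D\}.
$$
By the closed graph theorem, it may be viewed as a subspace of $L_b(\D,E)$, from which it takes its topology. One wants to know whether this topology is ultrabornological, since the open mapping and closed graph theorems depend on it. For $E=\mathcal{S}$ the positive answer is a theorem of Grothendieck \cite[Chap.\ II, Thm.\ 16]{Grothendieck}; see \cite{L-W} for another proof.

Debrouwere and Vindas \cite{D-V} treated the spaces $E=L^1_\W$. Here $\W=(w_N)_{N\in\N}$ is an \emph{increasing weight system}, that is, an increasing sequence of positive continuous functions on $\R^d$, and $L^p_\W=\{f: fw_N\in L^p\mbox{ for all }N\}$. Let $\B_v$ be the Fr\'echet space of smooth functions $\varphi$ with $v\partial^\alpha\varphi\in L^\infty$ for all $\alpha$, let $\dot\B_v$ be the closure of $\D$ in it, and put $\B_{\W^\circ}=\varinjlim_N\B_{1/w_N}$ and $\dot\B_{\W^\circ}=\varinjlim_N\dot\B_{1/w_N}$. Under the hypothesis
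\begin{equation}\label{translation}
\forall N\,\exists M\ge N:\ \sup_{x\in\R^d}\frac{w_N(x+\,\cdot\,)}{w_M(x)}\in L^\infty_{\operatorname{loc}},
\end{equation}
they proved \cite[Thm.\ 1.1]{D-V} that $\OC(\D,L^1_\W)$ is ultrabornological if and only if
\begin{equation}\label{Omega-weights}
\forall N\,\exists M\ge N\,\forall K\ge M\,\exists\theta\in(0,1)\,\exists C>0:\ w_N^{1-\theta}w_K^\theta\le Cw_M,
\end{equation}
and that this is also equivalent to the completeness of $\B_{\W^\circ}$, to that of $\dot\B_{\W^\circ}$, and to the identity $(\dot\B_{\W^\circ})'_b=\OC(\D,L^1_\W)$. They further constructed a continuous bijection
\begin{equation}\label{bijection}
\B_{\W^\circ}\to(\OC(\D,L^1_\W))'_b,
\end{equation}
showed that it is open if \eqref{Omega-weights} holds, and left open whether it is always so, which they expected \cite[Sect.\ 4.3]{D-V}.

In this article we replace $L^1_\W$ by an arbitrary Fr\'echet space of distributions and we settle the question about \eqref{bijection}. The results are expressed through the Fr\'echet space
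$$
\D_E:=\{f\in\D': f*u\in E\mbox{ for all }u\in\E'\}\subseteq L_b(\E',E),
$$
which consists of those $f$ whose translates form a smooth $E$-valued function. Let $(U_N)_{N\in\N}$ be the closed unit balls of an increasing fundamental sequence of seminorms of $\D_E$, and set
$$
U_N^{(n)}:=\sum_{|\alpha|\le n}\partial^\alpha U_N,\qquad
\|y\|^*_{N,n}:=\sup_{e\in U_N^{(n)}}|\langle y,e\rangle|\in[0,\infty],\quad y\in(\D_E)'.
$$
The part of $\B_{\W^\circ}$ will be played by the $(LF)$-space
$$
\B_{E^\circ}:=\varinjlim_{N\in\N}\{y\in(\D_E)':\|y\|^*_{N,n}<\infty\mbox{ for all }n\in\N\}.
$$
Neither this space nor the condition in the next theorem depends on the choice of seminorms.

\begin{theorem}\label{thm-general}
Let $E$ be a Fr\'echet space of distributions. Restriction to $\D_E$ identifies the dual of $\OC(\D,E)$ with $\B_{E^\circ}$ as a set, and the following are equivalent:
\begin{itemize}
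\item[$(i)$] $\D_E$ satisfies the condition
\begin{equation}\tag{$\Omega_\partial$}
\forall N\,\exists M\ge N\,\forall K\ge M\,\forall m\,\exists l\,\exists C>0:\ U_M^{(m)}\subseteq C\big(U_N+U_K^{(l)}\big).
\end{equation}
\item[$(ii)$] $\B_{E^\circ}$ is complete.
\item[$(iii)$] $\B_{E^\circ}$ is regular.
\item[$(iv)$] $\OC(\D,E)$ is ultrabornological.
\item[$(v)$] $\OC(\D,E)$ is quasibarrelled.
\end{itemize}
These conditions hold whenever $\D_E$ has property $(\Omega)$ of Vogt and Wagner.
\end{theorem}

In general $\Od$ is strictly weaker than $(\Omega)$ (Example \ref{ex-periodic}). The two agree under an algebraic assumption that is satisfied by every solid function space. To include the statements of \cite{D-V} about preduals, we define $\dot\B_{E^\circ}$ by replacing each step of $\B_{E^\circ}$ with the closure of the functionals in it that are given by test functions. We say that $E$ has the \emph{Fatou property} if there are sets $A_j\subseteq\D$ such that the expressions $p_j(f)=\sup_{\chi\in A_j}|\langle f,\chi\rangle|$, $j\in\N$, form a fundamental system of seminorms of $E$, and every smooth function for which they are all finite belongs to $E$.

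\begin{theorem}\label{thm-Omega}
Let $E$ be a Fr\'echet space of distributions that is stable under multiplication by smooth $\Z^d$-periodic functions. Then conditions $(i)$--$(v)$ of Theorem \ref{thm-general} are equivalent to:
\begin{itemize}
\item[$(vi)$] $\D_E$ has $(\Omega)$.
\end{itemize}
If $E$ also has the Fatou property, then $(\dot\B_{E^\circ})'=\OC(\D,E)$ as sets, and $(i)$--$(vi)$ are equivalent to each of the following:
\begin{itemize}
\item[$(vii)$] $\dot\B_{E^\circ}$ is complete.
\item[$(viii)$] $(\dot\B_{E^\circ})'_b=\OC(\D,E)$.
\item[$(ix)$] The bidual of $\dot\B_{E^\circ}$ equals $\B_{E^\circ}$ as a set.
\end{itemize}
\end{theorem}

The topology of the strong dual is governed by a different invariant. A locally convex space is called \emph{distinguished} if its strong dual is barrelled.

\begin{theorem}\label{thm-dual}
For every Fr\'echet space of distributions $E$ the following are equivalent:
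\begin{itemize}
\item[$(i)$] $\D_E$ is distinguished.
\item[$(ii)$] $(\OC(\D,E))'_b=\B_{E^\circ}$ topologically.
\item[$(iii)$] $\OC(\D,E)$ is distinguished.
\end{itemize}
\end{theorem}

For weighted spaces all these conditions can be read off from the weights, without assuming \eqref{translation}. Call a set $S$ \emph{flat} for $\W$ if there is $N$ such that $\sup_Sw_K/w_N<\infty$ for all $K$. Condition $(D)$ of Bierstedt and Meise \cite{B-M} requires that there be an increasing sequence of flat sets such that every flat set is contained in one of them.

\begin{theorem}\label{thm-weights}
Let $\W$ be any increasing weight system and let $1\le p\le\infty$. Put $E=L^p_\W$ and define $\widetilde\W=(\widetilde w_N)_{N\in\N}$ by
$$
\widetilde w_N(x):=\|w_N\|_{L^p(x+[-N-1,N+1]^d)}.
$$
\begin{itemize}
\item[$(a)$] Each of the conditions $(i)$--$(ix)$ of Theorems \ref{thm-general} and \ref{thm-Omega} holds if and only if $\widetilde\W$ satisfies \eqref{Omega-weights}.
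\item[$(b)$] If $1<p<\infty$, then always $(\OC(\D,E))'_b=\B_{E^\circ}$. If $p=1$ or $p=\infty$, this identity holds if and only if $\widetilde\W$ satisfies $(D)$.
\item[$(c)$] If $p=1$, then $\B_{E^\circ}=\B_{\widetilde\W^\circ}$ and $\dot\B_{E^\circ}=\dot\B_{\widetilde\W^\circ}$.
\end{itemize}
If $\W$ satisfies \eqref{translation}, one may write $\W$ instead of $\widetilde\W$ in $(a)$--$(c)$. In particular, \eqref{bijection} is then a topological isomorphism if and only if $\W$ satisfies $(D)$.
\end{theorem}

Condition $(D)$ can fail even for weights with $w_N(x+t)\le(1+|t|)w_N(x)$ (Example \ref{ex-counter}). Hence the question from \cite{D-V} has a negative answer. On the other hand, Fr\'echet spaces with $(\Omega)$ are quasinormable and thus distinguished \cite{M-V}, so our results contain all of \cite[Thm.\ 1.1]{D-V}. They also show that its final assertion, about the bidual, is equivalent to the others.

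Let us mention the other work closest to ours. Spaces of this type associated with translation-invariant Banach spaces were studied in \cite{D-P-V}. For translation-modulation invariant Banach spaces, Neyt \cite{Neyt} proved structural theorems for ultradistributional convolutors, and Debrouwere and Neyt \cite{D-N} found sequence space representations. Kleiner and Hilfer \cite{K-H} considered convolutor spaces of lattices of measures with a view to the continuity of convolution. Debrouwere, Huttener and Vindas \cite{D-H-V} showed that $(\Omega)$ passes to spaces of smooth vectors and characterized it for weighted $\D_{L^p}$ spaces. The connection between $(\Omega)$ and the topology of operator spaces such as $L_b(s,E)$ goes back to Vogt \cite{Vogt-84,Vogt-87}.

The use of the short-time Fourier transform (STFT) for convolutor spaces comes from \cite{B-O,D-V}. We sample it in the frequency variable only and regard the result as a $\D_E$-valued sequence, so that no pointwise estimates in $E$ are needed. Ultrabornologicity is then proved directly by a Mittag-Leffler iteration, of the kind familiar from the theory of the derived projective limit functor \cite{Wengenroth}, which is stopped after a number of steps that depends on the frequency.

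The article is organized as follows. Section \ref{sect-STFT} sets up the STFT and identifies the dual of $\OC(\D,E)$. Theorems \ref{thm-general} and \ref{thm-Omega} are proved in Section \ref{sect-top}, and Theorem \ref{thm-dual} in Section \ref{sect-dual}. Section \ref{sect-weights} deals with weighted spaces and contains the examples.

\section{The short-time Fourier transform on convolutor spaces}\label{sect-STFT}
This section collects the estimates on which everything else rests. Until the end of Section \ref{sect-dual} we fix a Fr\'echet space of distributions $E$ and abbreviate
$$
F=\D_E,\qquad X=\OC(\D,E),\qquad Y=\varinjlim Y_N=\B_{E^\circ},\qquad \dot Y=\varinjlim\dot Y_N=\dot\B_{E^\circ}.
$$
We write $T_xf=f(\cdot-x)$, $M_\xi f=e^{2\pi i\xi\cdot}f$, $\check f=f(-\,\cdot)$ and $\kk=1+|k|$. The index $k$ runs over $\Z^d$, and $s_+$ is the set of non-negative rapidly decreasing sequences on $\Z^d$. The letter $C$ denotes constants that may change at each occurrence. They never depend on $k$, on the parameter $r$ used below, or on the vector being estimated.

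\subsection{The space $\D_E$}
For $f\in F$ the mapping $\E'\to E$, $u\mapsto f*u$, is continuous by the closed graph theorem. Thus $F$ is the closed subspace of the Fr\'echet space $L_b(\E',E)$ formed by the operators $L$ with $L(u)=L(\delta)*u$ for all $u$. Similarly, $X$ is closed in $L_b(\D,E)$, because the continuous operators $\D\to\D'$ that commute with translations are precisely the convolution operators. So $X$ is complete. The inclusions $F\subseteq E$ and $F\subseteq X$ are continuous.

If $B$ is bounded in $\E'$ and $B'$ is bounded in $\E'$ or in $\D$, then $B*B'$ is bounded in $\E'$ or in $\D$, respectively. This has three consequences. First,
\begin{equation}\label{XF}
X=\OC(\D,F)\quad\mbox{topologically}.
\end{equation}
Second, bounded subsets of $\E'$ act equicontinuously on $F$ and on $X$ by convolution. Third, for $e\in F$ the mapping $\E'\to F$, $u\mapsto e*u$, is bounded and hence continuous. In particular, $x\mapsto T_xe$ is a smooth $F$-valued function, and $e*\chi=\int\chi(x)T_xe\,{\rm d}x$ in $F$ for $\chi\in\D$.

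We may therefore choose the increasing fundamental sequence of seminorms $\|\cdot\|_N$ of $F$, with unit balls $U_N$, in such a way that
$$
\|\partial_je\|_N\le\|e\|_{N+1}\quad(1\le j\le d),\qquad \|T_xe\|_N\le\|e\|_{N+1}\quad(|x|\le1).
$$
For $R\in\Z_+$ we then have
\begin{equation}\label{Young}
\|e*\chi\|_N\le\|\chi\|_{L^1}\|e\|_{N+R},\qquad \chi\in\D,\ \operatorname{supp}\chi\subseteq\overline B(0,R).
\end{equation}
We put $\|y\|_N^*=\|y\|^*_{N,0}$, so that $\|y\|^*_{N,n}=\sum_{|\alpha|\le n}\|y\circ\partial^\alpha\|_N^*$. Let $F'_N$ be the Banach space of all $y\in F'$ with $\|y\|^*_N<\infty$, and let $\Find=\varinjlim F'_N$. We shall use two theorems of Grothendieck \cite[\S 29.4]{Kothe}: the space $\Find$ is complete, and $F$ is distinguished if and only if $F'_b=\Find$.

\subsection{Characterization via the STFT}
Fix a real even window $\psi\in\D$ with support in $\overline B(0,1/4)$ and $\|\psi\|_{L^2}=1$. Set
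$$
\psi_k:=M_k\psi,\qquad P_kf:=f*\psi_k,\qquad f\in\D'.
$$
In the usual notation for the STFT, $P_kf(x)=e^{2\pi ikx}V_\psi f(x,k)$. By \eqref{XF}, $P_k:X\to F$ is continuous. For $y\in F'$ we write $Q_ky:=y\circ P_k$. Poisson's summation formula gives
$$
\sum_k\psi_k*\psi_k=(\psi*\psi)\sum_ke^{2\pi ik\cdot}=(\psi*\psi)\sum_kT_k\delta=\delta.
$$
For each $m$ the set $\{\kk^m\psi_k\}_k$ is bounded in $\E'$, so the family $\{\kk^mP_k\}_k$ is equicontinuous on $F$ and on $X$. It follows that
\begin{equation}\label{reconstruction}
f=\sum_kP_k^2f,
\end{equation}
with absolute convergence in $F$ if $f\in F$, and in $X$ if $f\in X$. In particular, $F$ is dense in $X$.

\begin{lemma}\label{lem-estimates}
Let $N,n,m\in\N$. Then
\begin{equation}\label{primal}
P_kU_{N+1}^{(n)}\subseteq C\kk^nU_N,\qquad \kk^mP_kU_{N+1}^{(n)}\subseteq CU_N^{(n+m)}.
\end{equation}
Consequently, for $y\in F'$,
\begin{equation}\label{dual}
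\|Q_ky\|^*_{N+1,n}\le C\kk^n\|y\|_N^*,\qquad \|Q_ky\|^*_{N+1,n}\le C\kk^{-m}\|y\|^*_{N,n+m}.
\end{equation}
\end{lemma}
\begin{proof}
The first inclusion follows from $P_k\partial^\alpha e=e*\partial^\alpha\psi_k$ and \eqref{Young}. The second is clear for $k=0$. For $k\ne0$, choose $j$ with $|k_j|$ maximal and take $g=\psi$ in the identity
\begin{equation}\label{commutator}
(2\pi ik_j)^mM_kg=\sum_{\nu=0}^m\binom m\nu(-1)^{m-\nu}\partial_j^\nu\big(M_k\partial_j^{m-\nu}g\big).
\end{equation}
Now convolve with $\partial^\alpha e$, where $e\in U_{N+1}$ and $|\alpha|\le n$, and note that $e*M_k\partial_j^{m-\nu}\psi\in CU_N$ by \eqref{Young}.
\end{proof}

By \eqref{reconstruction}, every $y\in F'$ satisfies
\begin{equation}\label{dual-reconstruction}
y=\sum_kQ_k^2y
\end{equation}
pointwise on $F$. If $y\in Y_N$, the series converges absolutely in $Y_{N+2}$ by \eqref{dual}. If $y\in F'_N$, then $\|y\|^*_{N+d+1,d+1}<\infty$ and the series converges absolutely in $F'_{N+d+3}$.

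\begin{lemma}\label{lem-seminorms}
The topology of $X$ is given by the fundamental system of seminorms
$$
q_{N,a}(f):=\sum_ka_k\|P_kf\|_N,\qquad N\in\N,\ a\in s_+.
$$
A set $B\subseteq F$ is bounded in $X$ provided that for each $N$ there are $n$ and $C$ with $B\subseteq CU_N^{(n)}$.
\end{lemma}
\begin{proof}
The set $\{\kk^{d+1}a_k\psi_k\}_k$ is bounded in $\D$, so $q_{N,a}$ is continuous by \eqref{XF}. Conversely, let $B'\subset\D$ be bounded. The functions $\psi_k*\varphi$, $\varphi\in B'$, are supported in one ball $\overline B(0,R)$, and $a_k=\sup_{\varphi\in B'}\|\psi_k*\varphi\|_{L^1}$ defines an element of $s_+$. Since $f*\varphi=\sum_kP_kf*(\psi_k*\varphi)$ in $F$, we get $\sup_{\varphi\in B'}\|f*\varphi\|_N\le q_{N+R,a}(f)$ from \eqref{Young}. The last assertion follows from the first inclusion in \eqref{primal}.
\end{proof}

\begin{proposition}\label{prop-dual}
Restriction to $F$ is a bijection from $X'$ onto $Y$. Under this identification, the equicontinuous subsets of $X'$ are the sets that are contained and bounded in some $Y_N$. In particular, the identity $Y\to X'_b$ is continuous.
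\end{proposition}
\begin{proof}
Restriction is injective because $F$ is dense in $X$. If $|\langle y,\cdot\rangle|\le q_{N,a}$, then $\|y\|^*_{N+1,n}\le C\sum_ka_k\kk^n$ for each $n$, by \eqref{primal}. Conversely, let $B$ be bounded in $Y_N$. By \eqref{dual}, the numbers $a_k=\sup_{y\in B}\|Q_ky\|^*_{N+1}$ form an element of $s_+$, and
$$
|\langle y,e\rangle|\le\sum_k|\langle Q_ky,P_ke\rangle|\le q_{N+1,a}(e),\qquad y\in B,\ e\in F.
$$
So $B$ extends to an equicontinuous subset of $X'$. Finally, each mapping $Y_N\to X'_b$ is bounded and hence continuous.
\end{proof}

\section{Topological properties of convolutor spaces}\label{sect-top}
We prove Theorems \ref{thm-general} and \ref{thm-Omega} in this section, after recalling what is needed about $(LF)$-spaces.

\subsection{Regularity conditions}
Let $Z=\varinjlim Z_N$ be an $(LF)$-space, where $Z_N$ has the increasing fundamental sequence of seminorms $(\|\cdot\|_{N,n})_n$. It is \emph{regular} if each bounded set is contained and bounded in a step, and \emph{$\beta$-regular} if this is so for those bounded sets that are contained in a step. It is \emph{boundedly stable} if, on each bounded subset of a step, the topologies induced by all sufficiently large steps agree. It satisfies $(wQ)$ if
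\begin{gather*}
\forall N\,\exists M\ge N\,\exists n\,\forall K\ge M\,\forall m\,\exists l\,\exists C\,\forall z\in Z_N:\\
\|z\|_{M,m}\le C(\|z\|_{N,n}+\|z\|_{K,l}).
\end{gather*}

\begin{theorem}[{\cite[Sect.\ 6]{Wengenroth}; see also \cite[Thm.\ 3.1]{D-V}}]\label{thm-LF}
For $(LF)$-spaces, complete $\Rightarrow$ regular $\Rightarrow$ $\beta$-regular $\Rightarrow$ $(wQ)$. A boundedly stable $(LF)$-space with $(wQ)$ is complete.
\end{theorem}

We use property $(\Omega)$ in the form \cite[Lemma 29.13]{M-V}
$$
\forall N\,\exists M\ge N\,\forall K\ge M\,\exists\sigma,C>0\,\forall r\ge1:\ U_M\subseteq C(r^{-1}U_N+r^\sigma U_K).
$$
Let $\iota:\D\to F'$ be given by $\langle\iota\varphi,e\rangle=\langle e,\varphi\rangle$, and let $G$ be either $F'$ or $\iota(\D)$. We say that \emph{$\Od$ holds on $G$}, or that \emph{$(\Omega)$ holds on $G$}, if
$$
\|y\|^*_{M,m}\le C(\|y\|_N^*+\|y\|^*_{K,l}),\qquad\mbox{or}\qquad \|y\|^*_M\le C(r^{-1}\|y\|_N^*+r^\sigma\|y\|_K^*),
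$$
for all $y\in G$, with the quantifiers of the respective condition. For $G=F'$ these statements are equivalent to $\Od$ and $(\Omega)$. This follows from the bipolar theorem, since the closure of any set $A\subseteq F$ lies in $A+\varepsilon U_N$ for all $\varepsilon>0$.

\begin{lemma}\label{lem-wQ}
If $Y$ satisfies $(wQ)$, then $\Od$ holds on $F'$. If $\dot Y$ satisfies $(wQ)$, then $\Od$ holds on $\iota(\D)$.
\end{lemma}
\begin{proof}
In both cases the space $G$ in question is invariant under the operators $Q_k$, and the inequality in $(wQ)$ is available on $G\cap Y_N$. Given $N$, choose $M'$ and $n$ for $N+1$ according to $(wQ)$, and put $M=M'+1$. Given $K\ge M$ and $m$, choose $l$ for $K+1$ and $m'=m+n+d+1$. Let $y\in G$. We may assume that $\|y\|^*_N<\infty$, so that $Q_ky\in G\cap Y_{N+1}$. By \eqref{dual-reconstruction} and \eqref{dual},
\begin{align*}
\|y\|^*_{M,m}&\le C\sum_k\kk^{-n-d-1}\|Q_ky\|^*_{M',m'}\\
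&\le C\sum_k\kk^{-n-d-1}\big(\|Q_ky\|^*_{N+1,n}+\|Q_ky\|^*_{K+1,l}\big)\le C(\|y\|_N^*+\|y\|^*_{K,l}).\qedhere
\end{align*}
\end{proof}

\subsection{Ultrabornologicity and completeness}
Theorem \ref{thm-general} rests on two propositions. The first one is the main step.

\begin{proposition}\label{prop-UB}
If $F$ satisfies $\Od$, then $X$ is ultrabornological.
\end{proposition}
\begin{proof}
Since $X$ is complete, we only have to show that every seminorm $\rho$ on $X$ that is bounded on bounded sets is continuous. Its restriction to the Fr\'echet space $F$ is continuous, so after scaling we may assume that $\rho\le\|\cdot\|_{N_0}$ on $F$. Choose $N_0<N_1<\cdots$ such that, for each $j$, condition $\Od$ holds with $N=N_j$ and $M=N_{j+1}$. The numbers
$$
a_k:=\sup\{\rho(P_ke):e\in U_{N_1+1}\}
$$
are finite by \eqref{primal}. We claim that $a\in s_+$.

Fix $m\in\N$. Pick $e_k\in U_{N_1+1}$ with $\rho(P_ke_k)\ge a_k/2$ and set $v_{k,0}=\kk^mP_ke_k$. By \eqref{primal}, $v_{k,0}\in C_0U_{N_1}^{(l_0)}$, where $l_0=m$. Apply $\Od$ successively with $(N,M,K)=(N_j,N_{j+1},N_{j+2})$, $j=0,1,\ldots$. This yields numbers $C_j\ge1$ and $l_j\in\N$, independent of $k$, and decompositions
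$$
v_{k,j}=u_{k,j}+v_{k,j+1},\qquad u_{k,j}\in C_{j+1}U_{N_j},\qquad v_{k,j+1}\in C_{j+1}U_{N_{j+2}}^{(l_{j+1})}.
$$
Let $J(k)$ be the largest integer $J\ge0$ with $C_1+\cdots+C_J\le\kk$, and put $v_k=v_{k,J(k)}$. Then $J(k)\to\infty$ as $|k|\to\infty$, and
\begin{equation}\label{telescope}
v_{k,j}-v_k=\sum_{j\le i<J(k)}u_{k,i}\in\kk U_{N_j},\qquad 0\le j\le J(k).
\end{equation}
So, for fixed $j$, we have $\kk^{-1}v_k\in(C_j+1)U_{N_j}^{(l_j)}$ for all but finitely many $k$. By Lemma \ref{lem-seminorms}, the set $\{\kk^{-1}v_k\}_k$ is bounded in $X$, whence $\rho(v_k)\le C\kk$. Using \eqref{telescope} with $j=0$, we find that
$$
\tfrac12\kk^ma_k\le\rho(v_{k,0})\le\|v_{k,0}-v_k\|_{N_0}+\rho(v_k)\le C\kk.
$$
As $m$ was arbitrary, the claim follows.

Now let $f\in X$ and $f_n=f-\sum_{|k|\le n}P_k^2f$. The set $\{\kk^{d+2}P_k^2f\}_k$ is bounded in $X$, and therefore so is $\{nf_n\}_n$, by \eqref{reconstruction}. Hence $\rho(f_n)\to0$, and
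$$
\rho(f)\le\sum_k\rho(P_k^2f)\le\sum_ka_k\|P_kf\|_{N_1+1}=q_{N_1+1,a}(f).\qedhere
$$
\end{proof}

The second proposition is not a general fact about $(LF)$-spaces; see the recent preprint \cite{LB}.

\begin{proposition}\label{prop-complete}
If $Y$ is regular, then it is complete.
\end{proposition}
\begin{proof}
Let $\widehat Y$ be the completion of $Y$. As $\Find$ is complete, the inclusion $Y\to\Find$ extends to a continuous mapping $\pi:\widehat Y\to\Find$. By \eqref{dual}, each $Q_k^2:\Find\to Y$ is continuous, so $Q_k^2\pi$ is the continuous extension of $Q_k^2|_Y$ to $\widehat Y$. Put $S_n=\sum_{|k|\le n}Q_k^2$. By \eqref{dual} and \eqref{dual-reconstruction}, the families
$$
\{\kk^{d+1}Q_k^2\}_k\qquad\mbox{and}\qquad\{n(\operatorname{id}-S_n)\}_n
$$
are equicontinuous from $Y_N$ to $Y_{N+2}$ for each $N$. They are therefore equicontinuous on $Y$, and so are their extensions to $\widehat Y$.

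Let $y\in\widehat Y$. The second family shows that $S_n\pi y\to y$ in $\widehat Y$. The first shows that $\{\kk^{d+1}Q_k^2\pi y\}_k$ is bounded in $Y$, and hence in some $Y_N$. Thus $S_n\pi y$ converges in $Y_N$, and $y\in Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-general}]
The dual was identified in Proposition \ref{prop-dual}. Proposition \ref{prop-UB} is $(i)\Rightarrow(iv)$, and $(iv)\Rightarrow(v)$ is trivial. If $(v)$ holds, every bounded subset of $Y$ is bounded in $X'_b$, hence equicontinuous, hence bounded in a step by Proposition \ref{prop-dual}. This is $(iii)$. Theorem \ref{thm-LF} and Lemma \ref{lem-wQ} give $(iii)\Rightarrow(i)$, while Theorem \ref{thm-LF} and Proposition \ref{prop-complete} give $(ii)\Leftrightarrow(iii)$.

Finally, suppose that $F$ has $(\Omega)$. Given $N$, choose $M$ for $N+1$, and given $K\ge M$, choose $\sigma$ for $K+1$. Let $m\in\N$ and $y\in F'$. We apply $(\Omega)$ to $Q_ky$ with $r=\kk^{m+d+1}$. By \eqref{dual},
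\begin{align*}
\|y\|^*_{M+1,m}&\le C\sum_k\kk^m\|Q_ky\|^*_M\\
&\le C\sum_k\Big(\kk^{-d-1}\|Q_ky\|^*_{N+1}+\kk^{m+\sigma(m+d+1)}\|Q_ky\|^*_{K+1}\Big)\\
&\le C(\|y\|^*_N+\|y\|^*_{K,l})
\end{align*}
as soon as $l\ge(\sigma+1)(m+d+1)$. So $\Od$ holds.
\end{proof}

\begin{remark}
If the translations form a $C_0$-group on $E$ and $E$ has $(\Omega)$, then $\D_E$ has $(\Omega)$ by \cite[Thm.\ 1.1]{D-H-V}, and so $\OC(\D,E)$ is ultrabornological. Without translation invariance this fails even for Banach spaces (Example \ref{ex-Banach}).
\end{remark}

\subsection{Property $(\Omega)$}
Condition $\Od$ only restricts the behavior of $F$ at high frequencies. When modulations are available, any vector can be moved to high frequencies and back. This replaces the testing on unit vectors of $s$ in \cite[Thm.\ 4.1]{Vogt-87} and \cite{D-V}.

\begin{proposition}\label{prop-modulation}
Suppose that $E$ is stable under multiplication by smooth $\Z^d$-periodic functions. Let $G=F'$ or $G=\iota(\D)$. If $\Od$ holds on $G$, then $(\Omega)$ holds on $G$.
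\end{proposition}
\begin{proof}
The multiplication $C^\infty(\R^d/\Z^d)\times E\to E$ is separately continuous by the closed graph theorem, and hence continuous. So for each continuous seminorm $p$ on $E$ there are a continuous seminorm $p'$ and $n\in\N$ with $p(M_ke)\le\kk^np'(e)$. Next, $(M_kf)*u=M_k(f*M_{-k}u)$, and for each bounded $B\subset\E'$ there is $n'$ such that $\bigcup_k\kk^{-n'}M_{-k}B$ is bounded in $\E'$. Writing $\mu_r=M_{(r,0,\ldots,0)}$, we conclude that
\begin{equation}\label{modulation}
\forall N\,\exists N'\ge N\,\exists n\,\exists C\,\forall r\in\Z_+:\ \mu_{\pm r}U_{N'}\subseteq Cr^nU_N.
\end{equation}

Let $N$ be given. Choose $(N_1,n_1)$ for $N+1$ by \eqref{modulation}, then $N_2$ for $N_1$ by $\Od$ on $G$, and then $(N_3,n_3)$ for $N_2$ by \eqref{modulation}. Put $m=n_1+n_3+1$ and $M=N_3+m\ge N+2$. Let $K\ge M$. Choose $(K_1,n)$ for $K+1$ by \eqref{modulation}, and then $l$ such that
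\begin{equation}\label{step}
\|z\|^*_{N_2,m}\le C(\|z\|^*_{N_1}+\|z\|^*_{K_1,l}),\qquad z\in G.
\end{equation}
Identity \eqref{commutator} with $g\in U_M$ and the Leibniz rule give
$$
\mu_rU_M\subseteq Cr^{n_3-m}U_{N_2}^{(m)},\qquad \mu_{-r}U_{K_1}^{(l)}\subseteq Cr^{n+l}U_{K+1}^{(l)}.
$$
Let $\Phi_r$ be convolution with $r^d\phi(r\,\cdot)$, where $\phi\in\D$ has integral one and is supported in the unit ball. By \eqref{Young} and the mean value inequality,
$$
\Phi_rU_{N+1}\subseteq CU_N,\qquad\Phi_rU_{K+1}^{(l)}\subseteq Cr^lU_K,\qquad(\operatorname{id}-\Phi_r)U_{N+2}\subseteq Cr^{-1}U_N.
$$
For $y\in G$ we apply \eqref{step} to $z=y\circ\Phi_r\circ\mu_{-r}\in G$. Since $y=y\circ(\operatorname{id}-\Phi_r)+z\circ\mu_r$,
\begin{align*}
\|y\|_M^*&\le Cr^{-1}\|y\|_N^*+Cr^{n_3-m}\|z\|^*_{N_2,m}\\
&\le Cr^{-1}\|y\|_N^*+Cr^{n_3-m}\big(r^{n_1}\|y\|_N^*+r^{n+2l}\|y\|_K^*\big)\\
&\le C\big(r^{-1}\|y\|^*_N+r^{n+2l}\|y\|_K^*\big).
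\end{align*}
This holds for all $r\in\Z_+$ and so, with another constant, for all $r\ge1$.
\end{proof}

\subsection{A predual}
We first observe that $F\subseteq\E$ continuously. The pairing of $F$ with the test functions supported in a fixed compact set is separately continuous, and hence continuous. So for each compact set $L$ there are $N,n,M$ such that
$$
\sup_L|P_k^2e|\le C\kk^n\|P_ke\|_N\le C\kk^{-d-1}\|e\|_M,\qquad e\in F.
$$
By \eqref{reconstruction}, $e$ is continuous and $\sup_L|e|\le C\|e\|_M$. The same applies to its derivatives. In particular,
\begin{equation}\label{iota}
\|\iota\varphi\|^*_M\le C\|\varphi\|_{L^1},\qquad\varphi\in\D,\ \operatorname{supp}\varphi\subseteq L.
\end{equation}
Recall that $\dot Y_N$ is the closure of $\iota(\D)\cap Y_N$ in $Y_N$. Applying \eqref{iota} to the derivatives of $\varphi$, we see that $\iota:\D\to\dot Y$ is continuous. It has dense range, so $\dot Y'$ is a space of distributions. By \eqref{reconstruction}, $\iota\varphi$ acts on $X$ as $f\mapsto\langle f,\varphi\rangle$. Thus $X\subseteq\dot Y'$.

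Let $H$ be the algebraic dual of $\iota(\D)$. It contains $F$. For $h\in H$ put
$$
|h|_N:=\sup\{|h(y)|:y\in\iota(\D),\ \|y\|_N^*\le1\}\in[0,\infty].
$$

\begin{lemma}\label{lem-Fatou}
Suppose that $E$ has the Fatou property.
\begin{itemize}
\item[$(a)$] $\dot Y'=X$, and the topology of $\dot Y'_b$ is finer than that of $X$.
\item[$(b)$] $F=\{h\in H:|h|_N<\infty\mbox{ for all }N\}$, and the $|\cdot|_N$ form a fundamental system of seminorms of $F$.
\item[$(c)$] If $(\Omega)$ holds on $\iota(\D)$, then $F$ has $(\Omega)$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $A_j$ and $p_j$ be as in the definition of the Fatou property. For $B\subset\E'$ and $f\in\D'$ we have
\begin{equation}\label{norming}
\sup_{u\in B}p_j(f*u)=\sup_{\chi\in\check B*A_j}|\langle f,\chi\rangle|.
\end{equation}

$(a)$ Let $B$ be bounded in $\D$. By \eqref{norming}, the set $\iota(\check B*A_j)$ is equicontinuous on $X$, so it is bounded in some $\dot Y_N$ by Proposition \ref{prop-dual}. Hence \eqref{norming} defines a finite continuous seminorm on $\dot Y'_b$. As $f*\varphi$ is smooth for $\varphi\in\D$, both assertions follow.

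$(b)$ Let $B$ be bounded in $\E'$. By \eqref{norming}, the set $\iota(\check B*A_j)$ is bounded in some $F'_N$. So on $F$ the seminorm \eqref{norming} is at most $C|\cdot|_N$. Since also $|\cdot|_N\le\|\cdot\|_N$, the second assertion follows. Let $h\in H$ with all $|h|_N$ finite, and put $f=h\circ\iota$. By \eqref{iota},
$$
|\langle f,\partial^\alpha\varphi\rangle|\le C|h|_{M+|\alpha|}\|\varphi\|_{L^1},\qquad\operatorname{supp}\varphi\subseteq L.
$$
So $f$ is a distribution all of whose derivatives are locally bounded, that is, a smooth function. Moreover, \eqref{norming} is finite for this $f$. Hence $f*u\in E$ for all $u\in\E'$, which means that $f\in F$.

$(c)$ After rescaling $r$, the hypothesis provides for each $N$ an index $M=M(N)>N$ such that for each $K\ge M$ there are $\sigma$ and $C$ with
$$
\|y\|_M^*\le r^{-1}\|y\|_N^*+Cr^\sigma\|y\|^*_K,\qquad y\in\iota(\D),\ r\ge1.
$$
Let $h\in H$ with $|h|_M\le1$. By the Hahn-Banach theorem, the restriction of $h$ to $\iota(\D)\cap F'_N$ is the sum of two functionals, dominated by the first and the second term on the right, respectively. Extend the second one to $\iota(\D)\cap F'_K$ with the same bound, and then linearly to $\iota(\D)$. We obtain $g\in H$ with
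\begin{equation}\label{HB}
|h-g|_N\le r^{-1},\qquad|g|_K\le Cr^\sigma.
\end{equation}

We claim that, given $K$, $\varepsilon>0$ and $g_0\in H$ with $|g_0|_{M(K)}<\infty$, there is $v\in F$ with $|g_0-v|_K\le\varepsilon$. Put $K_0=K$ and $K_{j+1}=M(K_j)$. By \eqref{HB} we can choose $g_j\in H$ inductively with $|g_j|_{K_{j+1}}<\infty$ and $|g_{j+1}-g_j|_{K_j}\le2^{-j-1}\varepsilon$. The $g_j$ converge pointwise to some $v\in H$ with $|v-g_j|_{K_j}\le\varepsilon$ for all $j$. By $(b)$, $v\in F$, which proves the claim.

Now let $K\ge M(N)$, $r\ge1$, and $e\in F$ with $|e|_{M(N)}\le1$. Apply \eqref{HB} to $h=e$ with $M(K)$ in place of $K$, and then the claim to $g_0=g$ with $\varepsilon=r^{-1}$. This gives $v\in F$ with $|e-v|_N\le2r^{-1}$ and $|v|_K\le(C+1)r^\sigma$. By $(b)$, $F$ has $(\Omega)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-Omega}]
The equivalence $(i)\Leftrightarrow(vi)$ follows from Theorem \ref{thm-general} and Proposition \ref{prop-modulation} with $G=F'$. Assume the Fatou property. Then $\dot Y'=X$ by Lemma \ref{lem-Fatou}$(a)$.

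$(iii)\Rightarrow(viii)\Rightarrow(ix)$. Bounded subsets of $\dot Y$ are bounded in $Y$, and hence equicontinuous on $X$ by $(iii)$ and Proposition \ref{prop-dual}. Together with Lemma \ref{lem-Fatou}$(a)$ this gives $(viii)$, and $(ix)$ follows since $X'=Y$.

$(vi)\Rightarrow(vii)$. The space $Y$ is complete, so it satisfies $(wQ)$, and $\dot Y$ inherits this condition. Applying $(\Omega)$ to the functionals $y\circ\partial^\alpha$, we get
$$
\|y\|^*_{M,n}\le C(r^{-1}\|y\|^*_{N,n}+r^\sigma\|y\|^*_{K,n}),\qquad n\in\N,\ r\ge1.
$$
So $\dot Y$ is boundedly stable, and it is complete by Theorem \ref{thm-LF}.

$(vii)$ or $(ix)\Rightarrow(vi)$. By Lemma \ref{lem-wQ}, Proposition \ref{prop-modulation} and Lemma \ref{lem-Fatou}$(c)$, it is enough to show that $\dot Y$ satisfies $(wQ)$. Under $(vii)$ this is part of Theorem \ref{thm-LF}. Assume $(ix)$ and let $B$ be bounded in $\dot Y$. Its bipolar in $\dot Y''=Y$ is $\sigma(Y,X)$-compact, and hence a Banach disk. By Grothendieck's factorization theorem \cite[Thm.\ 24.33]{M-V}, applied in $(Y,\sigma(Y,X))$, the set $B$ is bounded in some $Y_M$. Thus $\dot Y$ is $\beta$-regular, and Theorem \ref{thm-LF} applies again.
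\end{proof}

\section{The strong dual}\label{sect-dual}
We now turn to Theorem \ref{thm-dual}. For a bounded set $B$ we write $p_B(y)=\sup_{f\in B}|\langle y,f\rangle|$. In both directions of the proof we find one bounded subset of $F$ for each frequency and have to assemble these into a single bounded set. The following lemma, which uses a classical polarity argument, makes this possible.

\begin{lemma}\label{lem-trim}
Let $\rho_k$, $k\in\Z^d$, be continuous seminorms on $F'_b$, and let $c_{N,k}>0$ be such that $\rho_k\le c_{N,k}\|\cdot\|_N^*$ for all $N$ and $k$. Then there are bounded sets $B_k\subset F$ such that $\rho_k\le2p_{B_k}$, and $B_k\subseteq c_{N,k}U_N$ whenever $N\le|k|$.
\end{lemma}
\begin{proof}
Fix $k$ and choose a closed absolutely convex bounded set $A\subset F$ with $\rho_k\le p_A$. Put $B_k=A\cap\bigcap_{N\le|k|}c_{N,k}U_N$. The absolutely convex hull $\Gamma$ of the finitely many sets $c_{N,k}^{-1}U_N^\circ$, $N\le|k|$, is weak-$*$ compact. So $A^\circ+\Gamma$ is weak-$*$ closed and absolutely convex, and it contains $B_k^\circ$ by the bipolar theorem. Hence $\rho_k\le2$ on $B_k^\circ$.
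\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-dual}]
$(i)\Rightarrow(ii)$. By Proposition \ref{prop-dual}, we have to show that every continuous seminorm $\rho$ on $Y$ is continuous on $X'_b$. By \eqref{dual}, the seminorms $\rho_k=\rho\circ Q_k$ on $F'$ satisfy
$$
\rho_k\le C_N\kk^{n_N}\|\cdot\|_N^*,\qquad N\in\N,
$$
for suitable $C_N$ and $n_N$. In particular, they are continuous on $\Find=F'_b$. Take the sets $B_k$ from Lemma \ref{lem-trim} and put
\begin{equation}\label{assembled}
B:=\bigcup_k\kk^{d+1}P_kB_k.
\end{equation}
Fix $N$. By \eqref{primal}, the part of this union with $|k|\ge N+1$ lies in a multiple of $U_N^{(n)}$, where $n=n_{N+1}+d+1$. The remaining part is bounded in $F$. So $B$ is bounded in $X$ by Lemma \ref{lem-seminorms}. For $y\in Y$ the series \eqref{dual-reconstruction} converges in $Y$, and therefore
\begin{equation}\label{final}
\rho(y)\le\sum_k\rho_k(Q_ky)\le2\sum_kp_{P_kB_k}(y)\le2\sum_k\kk^{-d-1}p_B(y).
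\end{equation}

$(ii)\Rightarrow(iii)$. Every $(LF)$-space is barrelled.

$(iii)\Rightarrow(i)$. Let $\rho$ be a lower semicontinuous seminorm on $F'_b$. We must show that it is continuous. It is continuous on each Banach space $F'_N$. Hence, by \eqref{dual}, the seminorms $\rho_k=\rho\circ Q_k$ satisfy $\rho_k\le C_N\|\cdot\|^*_N$ with $C_N$ independent of $k$. The restriction mapping $X'_b\to F'_b$ is continuous and $X'_b$ is barrelled, so there is a bounded set $A\subset X$ with $\rho\le p_A$ on $Y$. Thus $\rho_k\le p_{P_kA}$, and $\rho_k$ is continuous on $F'_b$. The sets $B_k$ from Lemma \ref{lem-trim} now have a bounded union in $F$. Since $\{\kk^{d+1}P_k\}_k$ is equicontinuous on $F$, the set \eqref{assembled} is bounded in $F$. For every $y\in F'$ the series \eqref{dual-reconstruction} converges in some $F'_N$, so \eqref{final} holds on all of $F'$.
\end{proof}

\section{Weighted $L^p$ convolutor spaces}\label{sect-weights}
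In this section we deduce Theorem \ref{thm-weights} and give examples. Let $E=L^p_\W$, where $\W$ is any increasing weight system, and keep the notation $F,X,Y,\dot Y$. The space $E$ is stable under bounded multipliers. It has the Fatou property, with $A_j=\{\chi\in\D:\|\chi/w_j\|_{L^{p'}}\le1\}$ and $1/p+1/p'=1$. Write $I_R=[-R,R]^d$. The $\widetilde w_N$ form an increasing weight system, and
\begin{equation}\label{shift}
\widetilde w_N(x+t)\le\widetilde w_{N+1}(x),\qquad x\in\R^d,\ t\in I_1.
\end{equation}

For an increasing sequence $\mathcal{A}=(a_N)_N$ of positive functions on a countable set, let $\lambda^p(\mathcal{A})=\{c:ca_N\in\ell^p\mbox{ for all }N\}$ be the K\"othe echelon space. Conditions \eqref{Omega-weights} and $(D)$ make sense for $\mathcal{A}$, and we need two known facts.
\begin{itemize}
\item[(K1)] $\lambda^p(\mathcal{A})$ has $(\Omega)$ if and only if $\mathcal{A}$ satisfies \eqref{Omega-weights}.
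\item[(K2)] For $p\in\{1,\infty\}$, $\lambda^p(\mathcal{A})$ is distinguished if and only if $\mathcal{A}$ satisfies $(D)$. For $1<p<\infty$ it is reflexive, and hence distinguished.
\end{itemize}
For (K1), minimizing in $r$ shows that \eqref{Omega-weights} is equivalent to the same condition with the inequality $1/a_M\le C(r^{-1}/a_N+r^\sigma/a_K)$, $r\ge1$. This inequality is necessary for $(\Omega)$, as one sees on the coordinate functionals. It is sufficient because the index set can be split according to which of the two terms is larger. In (K2), the case $p=1$ is due to Bierstedt and Meise \cite{B-M} and Bierstedt and Bonet \cite{B-B}, and Bastin \cite{Bastin} showed that $\lambda^\infty(\mathcal{A})$ is distinguished if and only if $\lambda^1(\mathcal{A})$ is.

We use the matrices
$$
\mathcal{A}=(\widetilde w_N(\nu))_N\ \mbox{ on }\Z^d_\nu,\qquad\mathcal{A}^\sharp=(\widetilde w_N(\nu)\kk^N)_N\ \mbox{ on }\Z^d_\nu\times\Z^d_k.
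$$

\begin{lemma}\label{lem-sequence}
The space $F$ consists of the smooth functions $f$ for which all the seminorms
$$
[f]_N:=\big\|\big(\widetilde w_N(\nu)\|f\|_{C^N(\nu+I_1)}\big)_{\nu\in\Z^d}\big\|_{\ell^p}
$$
are finite, and these define its topology. Moreover, $\lambda^p(\mathcal{A})$ is isomorphic to a complemented subspace of $F$, and $F$ to a complemented subspace of $\lambda^p(\mathcal{A}^\sharp)$.
\end{lemma}
\begin{proof}
Let $F_0$ be the Fr\'echet space defined by these seminorms. It lies in $E$, since $\|fw_N\|_{L^p}\le[f]_N$, and it is stable under convolution with $\E'$ by \eqref{shift}. Hence $F_0\subseteq F$. Conversely, let $f\in F\subseteq\E$. By Sobolev's inequality,
$$
g(x):=\|f\|_{C^N(x+I_{N+2})}\le C\sum_{|\alpha|\le N+d}\int_{I_{N+2}}|\partial^\alpha f(x+t)|\,{\rm d}t.
$$
The functions $T_{-t}\partial^\alpha f$ occurring here form a bounded set in $E$, so $gw_N\in L^p$ by Minkowski's inequality. As $\nu+I_1\subseteq x+I_{N+2}$ for $x\in\nu+I_{N+1}$, we have
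$$
\widetilde w_N(\nu)\|f\|_{C^N(\nu+I_1)}\le\|gw_N\|_{L^p(\nu+I_{N+1})}.
$$
The cubes $\nu+I_{N+1}$ have bounded overlap, so $[f]_N<\infty$. Thus $F=F_0$, and the topologies agree by the closed graph theorem.

Take $\phi\in\D$ with support in $I_{1/4}$ and $\phi(0)=1$. The mapping $\lambda^p(\mathcal{A})\to F$, $c\mapsto\sum_\nu c_\nu T_\nu\phi$, has the left inverse $f\mapsto(f(\nu))_\nu$. Next, take $\eta\in\D$ with support in $(-1,1)^d$ and $\sum_\nu T_\nu\eta^2=1$. By Fourier expansion on $I_1$, the mapping
$$
F\to\lambda^p(\mathcal{A}^\sharp),\qquad f\mapsto\Big(2^{-d}\int f(x+\nu)\eta(x)e^{-\pi ikx}\,{\rm d}x\Big)_{\nu,k},
$$
has the left inverse $c\mapsto\sum_{\nu,k}c_{\nu,k}T_\nu(e^{\pi ik\cdot}\eta)$. All four mappings are continuous, by \eqref{shift} and integration by parts.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-weights}]
$(a)$ By Theorem \ref{thm-Omega}, we have to show that $F$ has $(\Omega)$ if and only if $\widetilde\W$ satisfies \eqref{Omega-weights} (compare \cite[Thm.\ 1.2]{D-H-V}). By \eqref{shift}, $\widetilde\W$ satisfies \eqref{Omega-weights} if and only if $\mathcal{A}$ does. In that case so does $\mathcal{A}^\sharp$: we may take $M>N$ and decrease $\theta$ until $(1-\theta)N+\theta K\le M$. Since $(\Omega)$ passes to complemented subspaces, the assertion follows from Lemma \ref{lem-sequence} and (K1).

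$(b)$ By \eqref{shift}, $S+I_1$ is flat for $\widetilde\W$ whenever $S$ is. So $\widetilde\W$ satisfies $(D)$ if and only if $\mathcal{A}$ does. A set is flat for $\mathcal{A}^\sharp$ precisely when it lies in the product of a flat set for $\mathcal{A}$ and a finite set. So $\mathcal{A}^\sharp$ satisfies $(D)$ if $\mathcal{A}$ does. Since distinguishedness passes to complemented subspaces, the assertion follows from Lemma \ref{lem-sequence}, (K2) and Theorem \ref{thm-dual}.

$(c)$ Let $p=1$. By Lemma \ref{lem-sequence}, the series $\sum_\nu fT_\nu\eta^2$ converges to $f$ in $F$. So $\D$ is dense in $F$, and $F'\subseteq\D'$. For $g\in\B_{1/\widetilde w_N}$ and $f\in\D$,
$$
\Big|\int g\,\partial^\alpha f\Big|\le\|(\partial^\alpha g)/\widetilde w_N\|_{L^\infty}\|f\widetilde w_N\|_{L^1}\le C\|(\partial^\alpha g)/\widetilde w_N\|_{L^\infty}[f]_{N+1}.
$$
Hence $\B_{1/\widetilde w_N}$ is continuously included in a step of $Y$. Conversely, given $N$, there is $M$ such that $\|T_x\psi_k\|_{N+1}\le C\kk^M\widetilde w_M(x)$, by Lemma \ref{lem-sequence} and \eqref{shift}. For $y\in Y_N$ the distribution $Q_k^2y$ is the smooth function $x\mapsto\langle Q_ky,T_x\psi_k\rangle$, and \eqref{dual} gives
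$$
|\partial^\alpha Q_k^2y(x)|\le\|Q_ky\|^*_{N+1,|\alpha|}\|T_x\psi_k\|_{N+1}\le C\kk^{-d-1}\|y\|^*_{N,|\alpha|+M+d+1}\widetilde w_M(x).
$$
Summing over $k$, we see that $Y_N\subseteq\B_{1/\widetilde w_M}$ continuously. Thus $Y=\B_{\widetilde\W^\circ}$. Both inclusions are the identity on test functions, so also $\dot Y=\dot\B_{\widetilde\W^\circ}$.

Finally, if \eqref{translation} holds, then for each $N$ there are $M$ and $C$ with $\widetilde w_N\le Cw_M$ and $w_N\le C\widetilde w_M$. So $\W$ and $\widetilde\W$ define the same spaces and the same conditions. The mapping \eqref{bijection} from \cite{D-V} sends $g$ to a continuous functional on $X$ that equals $f\mapsto\int fg$ on the dense subspace $\D$. It therefore coincides with our identification of $Y$ and $X'$.
\end{proof}

Our first example answers the question from \cite{D-V}. It is modelled on the non-distinguished echelon space of K\"othe and Grothendieck \cite[\S 31.7]{Kothe}.

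\begin{example}\label{ex-counter}
\emph{There is an increasing weight system satisfying \eqref{translation} for which \eqref{bijection} is not open.} Let $S_j$, $j\in\N$, be pairwise disjoint infinite subsets of $\{(2^n,0,\ldots,0):n\in\N\}$, and put
$$
w_N(x)=1+\operatorname{dist}\Big(x,\bigcup_{j\ge N}S_j\Big).
$$
These weights increase with $N$ and satisfy $w_N(x+t)\le(1+|t|)w_N(x)$. For $x\in S_j$ we have $w_N(x)=1$ if $N\le j$, while $w_{j+1}(x)\ge|x|/2$. Hence a flat set has finite intersection with $S_j$ for all large $j$. Given flat sets $\Sigma_m$, $m\in\N$, we can therefore choose $j_m\ge m$ and $x_m\in S_{j_m}\setminus\Sigma_m$. The set $\{x_m:m\in\N\}$ is flat, because $w_K(x_m)=1$ for $m\ge K$, and it lies in no $\Sigma_m$. So $(D)$ fails. By Theorems \ref{thm-dual} and \ref{thm-weights}, the strong dual of $\OC(\D,L^1_\W)$ is not even barrelled.
\end{example}

\begin{example}
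On $\R$, let $w_N(x)=\exp(\max\{x,1\}^N)$. Then \eqref{translation} holds and \eqref{Omega-weights} fails. The flat sets are the sets that are bounded above, so $(D)$ holds. Thus \eqref{bijection} is a topological isomorphism, although $\OC(\D,L^1_\W)$ is not quasibarrelled.
\end{example}

\begin{example}\label{ex-Banach}
Without \eqref{translation}, one cannot replace $\widetilde\W$ by $\W$ in Theorem \ref{thm-weights}. Let $d=1$ and $\W=(w)_N$, where $w$ is even and increasing on $[0,\infty)$. Then $L^p_\W$ is a Banach space and $\W$ trivially satisfies \eqref{Omega-weights}. We have
$$
w(|x|+N)\le\widetilde w_N(x)\le(2N+2)\,w(|x|+N+1).
$$
For $w(x)=\exp(x^2)$ the system $\widetilde\W$ is equivalent to $(e^{x^2+N|x|})_N$, so $\OC(\D,L^p_\W)$ is ultrabornological. For $w(x)=\exp(\exp(x^2))$ the quotient $\widetilde w_{M+2}^{\,\theta}/\widetilde w_M$ is unbounded for all $M$ and all $\theta>0$, so $\OC(\D,L^p_\W)$ is not quasibarrelled.
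\end{example}

\begin{example}\label{ex-periodic}
Condition $\Od$ cannot be replaced by $(\Omega)$ in Theorem \ref{thm-general}$(i)$. Let $E$ be the space of periodic functions $\sum_kc_ke^{2\pi ik\cdot}$ for which all the norms $\sum_k|c_k|\exp(\kk^N)$ are finite. Convolution with $u\in\E'$ multiplies the coefficients by a sequence of polynomial growth, so $\D_E=E$. The unit balls of these norms satisfy $U_{N+1}^{(m)}\subseteq C_{N,m}U_N$, so $\Od$ holds. By (K1), however, $\D_E$ does not have $(\Omega)$.
\end{example}

\end{document}
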